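\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{thmA}{Theorem \ref{thm:finite}}
\newtheorem*{thmB}{Theorem \ref{thm:weyl}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Harmonic functions on real algebraic manifolds]
{Harmonic functions of polynomial growth on real algebraic manifolds}
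\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yau's finiteness problem asks whether the harmonic functions of growth at most $d$ on a manifold form a finite dimensional space. We solve it for all real algebraic submanifolds of Euclidean space, and more generally for all submanifolds definable in a polynomially bounded o-minimal structure, with no assumption on curvature, doubling or functional inequalities. The dimension is at most $Cd^{k-1}$, where $k$ is the dimension of the tangent cone at infinity and $C$ is uniform in families. When a mean value inequality holds on large balls, we compute the dimension from the spectrum of a link at infinity and prove a Weyl law. For every complex affine variety $X$ of pure dimension $m$, the dimension is asymptotic to $2\deg(X)\,d^{2m-1}/(2m-1)!$.
\end{abstract}

\maketitle

\section{Introduction}

For a complete Riemannian manifold $M$, let $H^d(M)$ be the space of harmonic functions that grow at most like the $d$-th power of the distance to a point. On $\R^n$ these are the harmonic polynomials of degree at most $d$, so
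$$
\dim H^d(\R^n)\sim \frac{2}{(n-1)!}\,d^{n-1}\qquad (d\to\infty).
$$
Yau conjectured that $H^d(M)$ is finite dimensional when the Ricci curvature is nonnegative \cite[Problem 48]{Yau}, and Colding and Minicozzi proved this in \cite{CM97}. The same problem has since been studied for other classes of spaces. The results closest to ours are the following.
\begin{itemize}
\item Upper bounds:
\begin{enumerate}
\item[-] Finiteness follows from volume doubling together with a Poincar\'e or a mean value inequality \cite{CM97,CM98b,Li}. The bound $Cd^{n-1}$ holds under nonnegative Ricci curvature \cite{CM98a} and on minimal submanifolds of Euclidean volume growth, which include complex affine varieties \cite{CM98b}.
\item[-] Surfaces of finite total curvature were treated by Li and Tam \cite{LT}. Analytic criteria that go beyond doubling were given by Lin, Qiu, Sun and Zhang \cite{LQSZ}.
\end{enumerate}
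\item Existence and exact counts:
\begin{enumerate}
\item[-] Assume nonnegative Ricci curvature, Euclidean volume growth and uniqueness of the tangent cone at infinity. Then nonconstant harmonic functions of polynomial growth exist (Ding \cite{Ding}, Xu \cite{Xu}), and $\dim H^d$ obeys a Weyl law (Huang \cite{Huang}).
\item[-] On complex affine varieties, harmonic functions of logarithmic growth were counted in the recent preprint \cite{Aff}.
\end{enumerate}
\end{itemize}

Real algebraic submanifolds of $\R^N$ need not satisfy the standard hypotheses. A single end can contain parts that collapse at different rates, and large parts joined by narrow necks. Doubling can fail, and so can the Harnack inequality (Examples \ref{ex:cusp} and \ref{ex:graph}). To our knowledge, the first question below was open even for nonsingular hypersurfaces of $\R^4$, and the second even for smooth complex affine surfaces.

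\vspace{0.3cm}
\noindent{\bf Question 1.} Is $H^d(M)$ finite dimensional for every real algebraic manifold $M\subset\R^N$?

\vspace{0.2cm}
\noindent{\bf Question 2.} What is the asymptotic behaviour of $\dim H^d(M)$?
\vspace{0.3cm}

We answer Question 1 in full. Below, \emph{definable} refers to a fixed polynomially bounded o-minimal structure on the real field, for instance the semialgebraic or the globally subanalytic sets. Manifolds need not be closed, and harmonic functions satisfy the weak Neumann condition along the frontier. Domains and regular parts of singular varieties are therefore included. We count a slightly larger space $\cH_d(M)\supset H^d(M)$, in which growth is measured in quadratic mean (Definition \ref{def:harm}).

\begin{thmA}
Let $M\subset\R^N$ be an unbounded definable manifold whose tangent cone at infinity has dimension $k$. Then
$$
\dim\cH_d(M)\le C\,d^{k-1}\qquad\text{for all } d\ge1 .
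$$
One constant $C$ serves for all members of a definable family.
\end{thmA}

The exponent is attained by $\R^k\times\Sph^{n-k}$. For algebraic sets, $C$ depends only on $N$ and on the degrees of the equations.

We answer Question 2 for $n$-dimensional manifolds with the following property: there are $C$ and $r_0$ such that
\begin{equation}\tag{MV}\label{MV}
\sup_{M\cap B_r}u^2\le C\,r^{-n}\int_{M\cap B_{2r}}u^2
\end{equation}
for $r\ge r_0$ and $u$ harmonic in $M\cap B_{2r}$. Here $B_r$ is the open ball centred at the origin. Every complex affine variety of pure positive dimension has this property. Let $\omega_n$ be the volume of the unit $n$-ball and $\Theta(M)=\lim_{r\to\infty}\vol(M\cap B_r)/(\omega_nr^n)$. The numbers $\gamma_j$ below are determined by the eigenvalues of a link at infinity (Definition \ref{def:exp}).

\begin{thmB}
Let $M$ be a definable manifold of dimension $n\ge2$ that satisfies \eqref{MV}. Then $\dim\cH_d(M)=\#\{j:\gamma_j\le d\}$ for every $d\ge0$, and
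$$
\lim_{d\to\infty}\frac{\dim H^d(M)}{d^{n-1}}=\frac{2\,\Theta(M)}{(n-1)!}.
$$
\end{thmB}

The tangent cone at infinity may be singular, reducible and of higher multiplicity. Without \eqref{MV} we prove only the upper bound of Theorem \ref{thm:finite}, and the Weyl law remains open.

Section \ref{sec:prel} contains the geometry. We cut definable manifolds into boundedly many pieces with a uniform Poincar\'e inequality (Proposition \ref{prop:poincare}), and we identify the limits of rescaled harmonic functions (Proposition \ref{prop:limit}). The first of these results is a relative of Gromov's bound for the number of small eigenvalues of a semialgebraic set \cite{Gromov}. The second is akin to Yoshikawa's spectral convergence theorem for complex degenerations \cite{Yo}. Section \ref{sec:main} contains the proofs of the two theorems, their corollaries and two examples.

\section{Preliminaries}\label{sec:prel}

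\subsection{Definable sets and harmonic functions}
A \emph{definable manifold} is a definable embedded $C^1$ submanifold of $\R^N$ of pure dimension, with the induced metric. The letter $C$ denotes constants that depend only on the definable families under discussion, and $f\simeq g$ means $C^{-1}g\le f\le Cg$.

We use $C^p$ cell decomposition, uniform finiteness and Whitney stratification freely \cite{vdD,DM}, together with the following facts.
\begin{itemize}
\item[(T1)] If $\{Y_a\}$ is a definable family of sets of dimension at most $m$, then $Y_a\cap B(x,r)$ has $m$-dimensional measure at most $Cr^m$. For $0<\ell\le r$ it is covered by $C(r/\ell)^m$ balls of radius $\ell$ \cite[Chapter 5]{YC}.
\item[(T2)] If $Y\neq\emptyset$ is definable, then $\dim(\overline Y\setminus Y)<\dim Y$ \cite[Chapter 4]{vdD}.
\item[(T3)] (Hardt triviality.) A continuous definable map is a definably trivial fibration over each set of some finite definable partition of its target \cite[Chapter 9]{vdD}.
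\item[(T4)] (Preparation \cite{DS}.) Let $f_0,\dots,f_p$ be positive definable functions of $(x,y)\in\R^q\times\R$. Their domain has a finite definable partition such that, on each part, $f_i\simeq b_i(x)|y-\theta(x)|^{\nu_i}$ for all $i$. Here $\theta$, $b_i$ and the powers $t\mapsto t^{\nu_i}$ are definable, and the graph of $\theta$ misses the part.
\end{itemize}

\begin{definition}\label{def:harm}
Let $M$ be a definable manifold of dimension $n$. A function $u\in W^{1,2}(M\cap B_r)$ is {\bf harmonic in $B_r$} if $\int\langle\nabla u,\nabla v\rangle=0$ for every $v\in W^{1,2}(M\cap B_r)$ that vanishes outside a smaller ball. Put
$$
I(u,r)=r^{-n}\int_{M\cap B_r}u^2 .
$$
Among the functions harmonic in every ball, $H^d(M)$ consists of those with $|u|=O((1+|x|)^d)$, and $\cH_d(M)$ consists of those with $I(u,r)=O(r^{2d+\varepsilon})$ as $r\to\infty$ for every $\varepsilon>0$.
\end{definition}

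By (T1), $H^d(M)\subset\cH_d(M)$. Testing with $v=\chi(|x|)^2u$ gives the Caccioppoli inequality for $u$ harmonic in $B_s$:
\begin{equation}\label{cacc}
\int_{M\cap B_r}|\nabla u|^2\le\frac{4}{(s-r)^2}\int_{M\cap A(r,s)}u^2,\qquad A(r,s)=\{r<|x|<s\}.
\end{equation}

\begin{remark}\label{rem:intrinsic}
If $M$ is smooth, closed and connected, then $H^d(M)$ is the classical space. Indeed, a definable arc with $|c(t)|=t$ satisfies $|c'(t)|\to1$ as $t\to\infty$. By curve selection, the gradient of $|x|$ on $M$ has norm at least $1/2$ outside a compact set. Following this gradient, we see that the intrinsic distance to a fixed point is comparable to $|x|$ at infinity.
\end{remark}

\subsection{Poincar\'e decompositions}
We argue by induction on the dimension. Integrating out a variable produces weights with logarithmic factors, so we allow them from the start.

\begin{definition}
A family of weights is {\bf admissible} if it has the form $w=w_0\log w_1\cdots\log w_p$, where $w_0>0$ and $w_1,\dots,w_p\ge2$ are definable jointly in the point and the parameter.
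\end{definition}

\begin{proposition}\label{prop:poincare}
Let $\{Y_a\}$ be a uniformly bounded definable family of $m$-dimensional manifolds with admissible weights $w_a$. There is a constant $C$ with the following property. Whenever $\int_{Y_a}w_a<\infty$, the manifold $Y_a$ is, up to a null set, the disjoint union of at most $C$ open subsets $P$ such that
$$
\inf_{c\in\R}\int_P(u-c)^2w_a\le C\int_P|\nabla u|^2w_a\qquad\text{for all }u\in C^1(P).
$$
\end{proposition}

\begin{proof}
The case $m=0$ is uniform finiteness. Let $m\ge1$. All constructions are definable in $a$, which we omit from the notation. We may subdivide, discard sets of dimension less than $m$, and replace $w$ by a comparable weight.

After subdivision, $Y$ is the graph of a $C^1$ map with uniformly bounded derivative over an open subset of a coordinate $m$-plane. Projection changes gradients and volumes by bounded factors. So we may assume that $Y$ is open in $(-1,1)^m$, with coordinates $(x,y)\in\R^{m-1}\times\R$.

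Apply (T4) to $w_0,\dots,w_p$ and take a $C^1$ cell decomposition. We are reduced to
$$
Y=\{(x,\theta(x)\pm t):\ x\in U,\ \alpha(x)<t<\beta(x)\},\qquad
w=b_0(x)\,t^{\nu}\prod_{i=1}^p\log\big(b_i(x)t^{\nu_i}\big),
$$
with a fixed sign and $0\le\alpha<\beta$. Where $|\theta|\ge2$ we have $t\simeq|\theta|$. There we take the lower wall of the cell as a new $\theta$ and set all exponents equal to zero. Thus $|\theta|\le2$ and $\beta\le3$. Multiplying the $b_i$ by a constant, we arrange that $b_it^{\nu_i}\ge2$ on $Y$ for $i\ge1$. We may also assume that $\alpha\equiv0$ or $\alpha>0$, and that one of the following cases holds on all of $U$. In each case we define $\tau(x,s)\in(\alpha,\beta)$ for $s\in J=[\frac13,\frac23]$:
$$
\begin{array}{lll}
\text{(i)}& \beta\le2\alpha: & \tau=\alpha+s(\beta-\alpha);\\
\text{(ii)}& \beta>2\alpha,\ \nu>-1: & \tau=(1+s)\beta/2;\\
\text{(iii)}& \beta>2\alpha,\ \nu<-1: & \tau=(1+s)\alpha;\\
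\text{(iv)}& \beta>2\alpha,\ \nu=-1: & \tau=\alpha^{1-s}\beta^{s}.
\end{array}
$$
In (iii) and (iv), integrability of $w$ forces $\alpha>0$. From now on we use $(x,t)$ as coordinates. Let $W(x)$ be the value of $w(x,\tau)\,\partial_s\tau$ at $s=1/2$. It is an admissible weight, and
\begin{equation}\label{mass}
w(x,\tau(x,s))\,\partial_s\tau(x,s)\simeq W(x)\simeq\int_{\alpha(x)}^{\beta(x)}w(x,t)\,dt\qquad(s\in J).
\end{equation}
To check this in (i)--(iii), note that the values of a logarithmic factor at $t$ and $t'$ have ratio at most $1+C|\log(t/t')|$. Hence $w$ is essentially constant in $t$ in case (i), and the integral is comparable to its part over $(\beta/2,\beta)$ in case (ii) and over $(\alpha,2\alpha)$ in case (iii). In case (iv), $w\,\partial_s\tau$ is $b_0\log(\beta/\alpha)$ times a product of positive affine functions of $s\in(0,1)$. Each of these is at most twice its value at $1/2$, and on $J$ it is at least two thirds of that value. This proves \eqref{mass}.

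Let $\widetilde U$ be the graph of $(\theta,\alpha^{1/3},\beta^{1/3})$ over $U$, and let $\widetilde\nabla$ be the gradient for its induced metric. These graphs form a uniformly bounded family. The functions $x_j$, $\theta$, $\alpha^{1/3}$ and $\beta^{1/3}$ are ambient coordinates on $\widetilde U$, so their gradients have norm at most $1$. Therefore $|\widetilde\nabla\tau(\cdot,s)|\le C$ for $s\in J$. In case (iv) this uses $3s\ge1$ and $3(1-s)\ge1$.

The measure $W\,dx$ is finite and has an admissible density on $\widetilde U$. By induction, $\widetilde U$ splits into boundedly many pieces that satisfy the Poincar\'e inequality for this measure. Let $\widetilde P$ be one of them, let $P$ be the part of $Y$ above it, and let $u\in C^1(P)$. Put
$$
\bar u(x)=3\int_Ju(x,\tau(x,s))\,ds .
$$
By the chain rule, Jensen's inequality and \eqref{mass},
\begin{equation}\label{horizontal}
|\widetilde\nabla\bar u|^2\,W\le C\int_\alpha^\beta|\nabla u|^2w\,dt .
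\end{equation}

Now fix $x$ such that the right side of \eqref{horizontal} is finite. Since $\log w$ is concave in $\log t$, there is $t_0\in[\alpha,\beta]$ such that $w$ is nondecreasing before $t_0$ and nonincreasing after it. Let $u_0$ be the limit of $u$ at $t_0$, which exists because $w$ is bounded below near $t_0$. Between $t_0$ and $t$ we have $w\ge w(t)$, so
$$
(u(t)-u_0)^2w(t)\le3\int_\alpha^\beta|\partial_tu|^2w\,dt .
$$
Moreover $(\bar u-u_0)^2W\le C\int_\alpha^\beta(u-u_0)^2w\,dt$ by \eqref{mass}. Hence
\begin{equation}\label{vertical}
\int_\alpha^\beta(u-\bar u)^2w\,dt\le C\int_\alpha^\beta|\nabla u|^2w\,dt .
\end{equation}
Apply the Poincar\'e inequality on $\widetilde P$ to $\bar u$, and integrate \eqref{horizontal} and \eqref{vertical} in $x$. Together with \eqref{mass}, this gives the inequality on $P$.
\end{proof}

\begin{corollary}\label{cor:cubes}
Let $M$ range over a definable family of manifolds. Let $Q$ be an open cube of side $\ell$, and let $A$ be an open ball or annulus. Up to a null set, $M\cap Q\cap A$ is the disjoint union of at most $C$ open sets $P$ such that
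$$
\int_Pu^2\le C\ell^2\int_P|\nabla u|^2\qquad\text{for all } u\in W^{1,2}(P)\text{ with }\int_Pu=0 .
$$
In particular, $W^{1,2}(M\cap B_r)$ embeds compactly in $L^2(M\cap B_r)$.
\end{corollary}

\begin{proof}
Rescale $Q$ to the unit cube, regard $Q$ and $A$ as parameters, and apply Proposition \ref{prop:poincare} with $w=1$. The inequality extends to $W^{1,2}(P)$ because $C^1$ functions are dense there. Using a grid of side $\ell$, we see that the embedding lies within $C\ell$ of an operator of finite rank.
\end{proof}

Grids will always be translated so that their faces meet the manifold in a null set.

\subsection{The link at infinity}
Let $M$ be an unbounded definable manifold of dimension $n$. Write $x=\rho\xi$ with $\rho=|x|$. Let $\Sigma\subset\Sph^{N-1}$ be the set of limits of $\xi$ as $x\to\infty$ in $M$. The cone over $\Sigma$ is the \emph{tangent cone at infinity}. By (T2), $\dim\Sigma\le n-1$. In the rest of this section $M$ is fixed and $n\ge2$.

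The next lemma describes the multiplicities of the tangent cone, which go back to Kurdyka and Raby \cite{KR}.

\begin{lemma}\label{lem:sheets}
There is a closed definable set $Z\subset\Sigma$, with $\dim Z\le n-2$, such that $\Sigma\setminus Z$ is a finite disjoint union of $(n-1)$-dimensional $C^2$ cells $S$, each open in $\Sigma$, with the following property. Near any direction in $S$ and for large $\rho$, the manifold $M$ consists of a fixed number $\mu(S)$ of disjoint $C^1$ graphs
$$
\xi=y+h_i(y,\rho),
$$
where $y$ is the point of $S$ nearest to $\xi$. As $\rho\to\infty$, the maps $h_i$, $\partial_yh_i$ and $\rho\,\partial_\rho h_i$ tend to $0$ locally uniformly in $y$.
\end{lemma}

\begin{proof}
Decompose $\Sigma$ into $C^2$ cells, and put into $Z$ the cells of dimension less than $n-1$ and all frontiers. Let $S$ be a component of the rest. Choose a definable tubular neighbourhood of $S$ in the sphere whose closed fibres meet $\Sigma$ only at their centres. Project the part of $M$ with direction in this tube to $(y,\rho)\in S\times(0,\infty)$.

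Source and target have dimension $n$. Hence, off a closed definable set $B$ of dimension less than $n$ in the target, this part of $M$ is a disjoint union of $C^1$ graphs over finitely many open cells. By (T2), the points of $S$ approached by $B$ as $\rho\to\infty$ form a set of dimension at most $n-2$. Near any other point, the graphs are defined on a product $U\times(\rho_0,\infty)$, and $h_i\to0$ by the definition of $\Sigma$.

Let $g$ be a component of $\partial_yh_i$ or of $\rho\,\partial_\rho h_i$. The limit values of $g$ at $(y,\infty)$ form an interval in $[-\infty,\infty]$. By (T2) applied to the graph of $g$, this interval is a point for all $y$ outside a definable set of dimension at most $n-2$. If that point were not $0$, integrating $g$ would contradict $h_i\to0$. It remains to add the closures of the exceptional sets to $Z$ and to decompose into cells again.
\end{proof}

\begin{definition}
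The {\bf link at infinity} $L$ is the disjoint union of $\mu(S)$ copies of each cell $S$. We give $K=(0,\infty)\times L$ the cone metric $d\rho^2+\rho^2g_L$, and we put $K_b=(0,b)\times L$ and $I(u,b)=b^{-n}\int_{K_b}u^2$.
\end{definition}

Let $M_r=r^{-1}M$. Cells are homeomorphic to $\R^{n-1}$, so the graphs over each $S$ can be numbered coherently. On the cone over the $i$-th copy of $S$, set
$$
G_r(\rho,y)=\rho\,\big(y+h_i(y,r\rho)\big)\in M_r .
$$
On each compact subset of $K$, and for large $r$, the map $G_r$ is a $C^1$ embedding that preserves $\rho$. The metrics that it induces converge uniformly to the cone metric.

For large $r$, the points of $M_r$ with $\eta\le\rho\le b$ and $\dist(\xi,Z)\ge\eta$ lie in the image of a compact set independent of $r$. By (T1), the other points of $M_r\cap B_b$ have volume $O(\eta)$. Thus:
\begin{equation}\label{exhaust}
\begin{minipage}{0.85\textwidth}
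for $b,\varepsilon>0$ there is a compact set $K'\subset K_b$ such that $(M_r\cap B_b)\setminus G_r(K')$ has volume less than $\varepsilon$ for all large $r$.
\end{minipage}
\end{equation}
In particular, $\Theta(M)$ exists and equals $\vol(L)/(n\omega_n)$.

We next record how the sheets are joined along $Z$. For $\xi$ near a regular point of $Z$, let $z(\xi)$ be the nearest point of $Z$ and let $\sigma(\xi)=\dist(\xi,Z)$.

\begin{lemma}\label{lem:walls}
There is a closed definable set $Z'\subset Z$, with $\dim Z'\le n-3$ (empty if $n=2$), such that $Z\setminus Z'$ is a $C^2$ manifold of dimension $n-2$. Each point of $Z\setminus Z'$ has a definable ball neighbourhood $U\subset Z\setminus Z'$ for which there are $\sigma_0,\rho_0>0$ with the following properties.
\begin{itemize}
\item[(a)] The part of $L$ where $z\in U$ and $\sigma<2\sigma_0$ has finitely many components. The map $(z,\sigma)$ sends each of them diffeomorphically onto $U\times(0,2\sigma_0)$, with bounded derivative and bounded inverse derivative.
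\item[(b)] The set $T=\{x\in M:\ z\in U,\ \sigma\le\sigma_0,\ \rho>\rho_0\}$ is definably trivial over $U\times(\rho_0,\infty)$ via $(z,\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
Outside a set of dimension at most $n-3$, the set $Z$ is such a manifold and the cells $S$ satisfy Whitney's conditions along it. Near a point $z_0$ of this kind, $T_\xi S$ is close to $T_{z_0}Z\oplus\R(\xi-z(\xi))$. So $(z,\sigma)$ is a local diffeomorphism with the stated bounds. It is proper over $U\times(0,2\sigma_0)$, hence a finite trivial covering. This proves (a) for all small $U$ and $\sigma_0$.

For (b), apply (T3) to the sets $\{x\in M:\ z(\xi)=z,\ \sigma(\xi)\le s,\ |x|=\rho\}$, with parameters $(z,s,\rho)$. The boundaries of the sets of the resulting partition have dimension at most $n-1$. Their limit set $B_\infty$ at $\rho=\infty$ therefore has dimension at most $n-2$. Put into $Z'$ the closure of the set of those $z$ over which $B_\infty$ is infinite. For any other $z_0$, choose $\sigma_0$ small with $(z_0,\sigma_0)\notin B_\infty$. If $U$ is small and $\rho_0$ is large, then $U\times\{\sigma_0\}\times(\rho_0,\infty)$ lies in a single set of the partition.
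\end{proof}

We call these data a \emph{wall chart}, and we fix countably many wall charts that cover $Z\setminus Z'$. The components in (a) are the \emph{half-sheets} of the chart. Through the graphs of Lemma \ref{lem:sheets}, each half-sheet determines a connected component of $T$. Two half-sheets are \emph{related} if they determine the same component.

\begin{definition}
The space $\cV\subset W^{1,2}(L)$ consists of the functions whose traces on $U\times\{0\}$ agree on related half-sheets, in every wall chart. A function on $L$ is {\bf elementary} if it is a finite sum of functions of the following two kinds:
\begin{enumerate}
\item a function in $C^1_c(L)$;
\item a function equal to $\psi(z,\sigma)$ on one class of related half-sheets and to $0$ elsewhere, where $\psi\in C^1_c(U\times[0,\sigma_0))$.
\end{enumerate}
\end{definition}

The space $\cV$ is closed and contains the elementary functions. On a fixed annulus and for large $r$, an elementary function $\varphi$ has a \emph{lift} $\varphi^{(r)}$ to $M_r$. For the first kind we take $\varphi\circ G_r^{-1}$, and for the second we take $\psi(z,\sigma)$ on the corresponding component of $r^{-1}T$. Both are extended by zero. The lifts are locally Lipschitz, their values and gradients are bounded uniformly in $r$, and $\varphi^{(r)}\circ G_r\to\varphi$ in $C^1_{\rm loc}$.

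\begin{lemma}\label{lem:dense}
The elementary functions are dense in $\cV$.
\end{lemma}

\begin{proof}
By truncation, it suffices to approximate a bounded $\varphi\in\cV$. By (T1), the part of $L$ within distance $\eta$ of $Z'$ has volume $O(\eta^2)$. Consider the cut-off that passes from $0$ at distance $\eta^2$ to $1$ at distance $\eta$, linearly in the logarithm of the distance. Its energy is $O(1/|\log\eta|)$. We may therefore assume that $\varphi$ vanishes near $Z'$.

By a partition of unity on the sphere, either $\varphi$ has compact support in $L$, in which case the assertion is clear, or it is supported in one wall chart. In each class of related half-sheets, choose one member and let $\psi(z,\sigma)$ be the restriction of $\varphi$ to it. The function equal to $\psi(z,\sigma)$ on the whole class is a limit of functions of the second kind. After subtracting these functions from $\varphi$, all traces vanish, so the remainder is a limit of functions of the first kind.
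\end{proof}

\begin{proposition}\label{prop:spectrum}
Suppose $L\ne\emptyset$. The form $\int_L|\nabla\varphi|^2$ with domain $\cV$ has discrete spectrum $0=\lambda_1\le\lambda_2\le\cdots$, and
$$
\#\{j:\lambda_j\le\lambda\}\sim\frac{2\,\Theta(M)}{(n-1)!}\,\lambda^{(n-1)/2}\qquad(\lambda\to\infty).
$$
\end{proposition}

\begin{proof}
The constant equals $(2\pi)^{1-n}\omega_{n-1}\vol(L)$. Given $\eta>0$, choose a compact Lipschitz domain $L'\subset L$ that contains all points with $\dist(\cdot,Z)\ge\eta$. Since $W^{1,2}_0(L')\subset\cV$, the classical Weyl law on $L'$ gives the lower bound as $\eta\to0$.

For the upper bound fix $\varepsilon\in(0,1)$. Apply Corollary \ref{cor:cubes} to the cells of $L$, using a grid whose side $\ell$ makes the Poincar\'e constant $C\ell^2$ equal to $\varepsilon/(2\lambda)$. By (T1), for large $\lambda$ the set $L\setminus L'$ is covered, up to a null set, by at most
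$$
C\eta^{2-n}(\eta/\ell)^{n-1}=C_\varepsilon\,\eta\,\lambda^{(n-1)/2}
$$
pieces. Suppose that $\varphi$ has mean zero on these pieces, and that $\varphi|_{L'}$ is orthogonal to the Neumann eigenfunctions of $L'$ with eigenvalue at most $\lambda/(1-\varepsilon)$. Then
$$
\int_L\varphi^2\le\frac{1-\varepsilon/2}{\lambda}\int_L|\nabla\varphi|^2 .
$$
By the min-max principle, the number of these conditions bounds the dimension of the spectral subspace for $[0,\lambda]$. Use the Neumann Weyl law on $L'$, and let first $\eta$ and then $\varepsilon$ tend to $0$.
\end{proof}

\begin{definition}\label{def:exp}
The {\bf exponents} of $M$ are the numbers $\gamma_j\ge0$ with $\gamma_j(\gamma_j+n-2)=\lambda_j$. We put $\cN(d)=\#\{j:\gamma_j\le d\}$ and fix an orthonormal basis of eigenfunctions $\varphi_j$.
\end{definition}

\begin{proposition}\label{prop:limit}
Let $r_i\to\infty$ and $0<a\le c\le b$. Let $u_i$ be functions on $M_{r_i}\cap B_b$ that are bounded in $L^2$, and bounded in $W^{1,2}$ on each smaller ball. Suppose that they are harmonic in $B_c$ and uniformly bounded in $B_a$. Then, along a subsequence, $u_i\circ G_{r_i}$ converges in $L^2_{\rm loc}(K_b)$ to a function $u$ that lies in $W^{1,2}(K_{b'})$ for all $b'<b$. Moreover:
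\begin{itemize}
\item[(i)] $I(u,s)\le\liminf I(u_i,s)$ for $s\le b$, and $I(u,s)=\lim I(u_i,s)$ for $s\le a$;
\item[(ii)] $u=\sum_jc_j\rho^{\gamma_j}\varphi_j$ on $K_c$, for some constants $c_j$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Rellich's theorem on compact subsets of $K_b$. This gives $u$, weak convergence of the gradients, and the inequality in (i). The equality in (i) follows from \eqref{exhaust} and the uniform bound.

We show that $u(\rho,\cdot)\in\cV$ for almost every $\rho$. Fix a wall chart, two related half-sheets, a compact set $D\subset U\times(0,b)$ and a number $s<\sigma_0/2$. For $(z,\rho)\in D$, let $F$ be the fibre of $r_i^{-1}T$ over $(z,\rho)$. By Lemma \ref{lem:walls}(b), $\dim F\le1$ for large $i$. By Lemmas \ref{lem:sheets} and \ref{lem:walls}(a), the set $F\cap\{\sigma\ge s\}$ then consists of disjoint arcs parametrized by $\sigma\in[s,\sigma_0]$, one for each half-sheet.

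Let $u_i'(z,\sigma,\rho)$ and $u_i''(z,\sigma,\rho)$ be the values of $u_i$ on the two chosen arcs. By triviality, these arcs lie in one component of $F$. For $\sigma\in[s,2s]$, join their points of level $\sigma$ by a simple definable path in $F$. Above that level the arcs are dead ends, so the path stays in $F\cap\{\sigma\le2s\}$. By (T1) its length is at most $Cs$. If $u_i$ is $C^1$, it follows that
$$
|u_i'-u_i''|^2\le Cs\int_F|\nabla u_i|^2 .
$$
The map $(z,\rho)$ has bounded derivative, so the coarea formula gives
$$
\frac1s\int_s^{2s}\!\!\int_D|u_i'-u_i''|^2\,dz\,d\rho\,d\sigma\le C's ,
$$
with $C'$ independent of $i$ and $s$. By density, this estimate does not require $u_i$ to be $C^1$. Let $i\to\infty$ and then $s\to0$. The two traces of $u$ agree on $D$, as required.

Now let $\chi\in C^1_c(0,c)$ and let $\varphi$ be elementary. Test the equation for $u_i$ with $\chi(\rho)\varphi^{(r_i)}$. The integrals over images of compact sets converge. The rest is uniformly small by \eqref{exhaust} and the Cauchy--Schwarz inequality, because the test functions have bounded gradients. Hence
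$$
\int_K\langle\nabla u,\nabla(\chi\varphi)\rangle=0 .
$$
By Lemma \ref{lem:dense} this also holds for $\varphi=\varphi_j$. Since $u(\rho,\cdot)\in\cV$, the coefficient $f_j(\rho)=\int_Lu(\rho,\cdot)\varphi_j$ satisfies $(\rho^{n-1}f_j')'=\lambda_j\rho^{n-3}f_j$ on $(0,c)$. It is bounded near $0$, so it is a multiple of $\rho^{\gamma_j}$.
\end{proof}

\section{Main Results}\label{sec:main}

We begin with finiteness. The proof follows the determinant method of Colding and Minicozzi \cite{CM97,CM98a}, applied to the Dirichlet integral as in \cite{LW,Kl}. Corollary \ref{cor:cubes} takes the place of doubling and of the Poincar\'e inequality on balls.

\begin{theorem}\label{thm:finite}
Let $M\subset\R^N$ be an unbounded definable manifold whose tangent cone at infinity has dimension $k$. Then $\dim\cH_d(M)\le C\,d^{k-1}$ for all $d\ge1$. One constant $C$ serves for all members of a definable family.
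\end{theorem}

\begin{proof}
The number of components of $M$ is uniformly bounded. So it suffices to bound the dimension $q$ of a finite dimensional subspace $E\subset\cH_d(M)$ that contains no nonzero locally constant function. Let $n=\dim M$ and $\kappa=1+1/d$. For large $r$, the form $D_r(u)=\int_{M\cap B_r}|\nabla u|^2$ is positive definite on $E$.

\begin{claim}\label{claim:slow}
Let $\Gamma=e^{2(n+3)}$. For arbitrarily large $r$ there is a subspace $E'\subset E$ of dimension at least $q/2$ on which $D_{\kappa r}\le\Gamma D_r$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:slow}]
By \eqref{cacc}, $\det D_r=O(r^{q(2d+n)})$ in a fixed basis of $E$. Hence there are arbitrarily large $r$ with
$$
\frac{\det D_{\kappa r}}{\det D_r}\le\kappa^{q(2d+n+1)}\le\Gamma^{q/2}.
$$
The eigenvalues of $D_{\kappa r}$ relative to $D_r$ are all at least $1$. So at least half of them are at most $\Gamma$.
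\end{proof}

Let $\varepsilon\in(0,1)$ and $\eta=\varepsilon/d$. The set $\Sigma$ has dimension $k-1$ and varies in a definable family. By (T1) it is covered by $C\eta^{1-k}$ balls of radius $\eta$. For large $r$, the direction of each point of $M\setminus B_r$ lies within $\eta$ of $\Sigma$. The annulus $A(r,\kappa r)$ has thickness $\eta r/\varepsilon$. Therefore $M\cap A(r,\kappa r)$ meets at most $C\eta^{1-k}/\varepsilon$ cubes of a grid of side $\eta r$. Corollary \ref{cor:cubes} splits it into at most $C\varepsilon^{-k}d^{k-1}$ pieces.

Take such an $r$ for which Claim \ref{claim:slow} holds. Suppose that $u\in E'$ has mean zero on every piece. By \eqref{cacc} and Corollary \ref{cor:cubes},
$$
D_r(u)\le\frac{4d^2}{r^2}\int_{M\cap A(r,\kappa r)}u^2\le C\varepsilon^2D_{\kappa r}(u)\le C\Gamma\varepsilon^2D_r(u).
$$
Choose $\varepsilon$, depending only on the family, so that $C\Gamma\varepsilon^2<1$. Then $u=0$. Thus $q/2$ is at most the number of pieces.
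\end{proof}

In particular, if the tangent cone at infinity is a finite union of rays, then all harmonic functions of polynomial growth together form a finite dimensional space. The proof also applies to any measurable Riemannian metric uniformly equivalent to the induced one.

\begin{corollary}\label{cor:algebraic}
Let $M\subset\R^N$ be an unbounded connected component of a nonsingular real algebraic set given by equations of degree at most $D$, and let $k$ be as above. Then $\dim H^d(M)\le C(N,D)\,d^{k-1}$ for $d\ge1$. The ancient solutions of the heat equation on $M$ with $|u|=O((1+|x|+|t|^{1/2})^d)$ form a space of dimension at most $C(N,D)\,d^{k}$.
\end{corollary}

\begin{proof}
These manifolds form finitely many semialgebraic families, which gives the first bound. Colding and Minicozzi \cite{CM21} proved that on a complete manifold of polynomial volume growth, the ancient solutions of growth $2l$, for an integer $l\ge1$, form a space of dimension at most $(l+1)\dim H^{2l}$. By (T1) and Remark \ref{rem:intrinsic} this applies to $M$ and gives the second bound.
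\end{proof}

We turn to the exact count. The use of a three-circles inequality to construct harmonic functions is due to Ding \cite{Ding} and Xu \cite{Xu}, and Huang \cite{Huang} used it to count them. In our setting Proposition \ref{prop:limit} replaces the convergence theory for manifolds with Ricci curvature bounded below.

\begin{theorem}\label{thm:weyl}
Let $M$ be a definable manifold of dimension $n\ge2$ that satisfies \eqref{MV}. Then $\dim\cH_d(M)=\cN(d)$ for every $d\ge0$, and
$$
\lim_{d\to\infty}\frac{\dim H^d(M)}{d^{n-1}}=\frac{2\,\Theta(M)}{(n-1)!}.
$$
If $d>0$ is not an exponent, then $H^d(M)=\cH_d(M)$.
\end{theorem}

\begin{proof}
Applying \eqref{MV} to $u=1$ gives $\Theta(M)>0$, so $L\neq\emptyset$. Fix $\delta>0$ that is not an exponent.

\begin{claim}\label{claim:three}
There is $r_\delta$ with the following property. If $r\ge r_\delta$, $u$ is harmonic in $B_{2r}$ and $I(u,2r)\le4^\delta I(u,r)$, then $I(u,r)\le4^\delta I(u,r/2)$.
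\end{claim}

\begin{proof}[Proof of Claim \ref{claim:three}]
Otherwise, rescaling gives $r_i\to\infty$ and harmonic functions $u_i$ on $M_{r_i}\cap B_2$ with
$$
I(u_i,2)\le4^\delta,\qquad I(u_i,1)=1,\qquad I(u_i,1/2)<4^{-\delta}.
$$
By \eqref{MV} and \eqref{cacc}, Proposition \ref{prop:limit} applies with $a=1$ and $b=c=2$. The limit satisfies $I(u,s)=\sum_jp_js^{2\gamma_j}$, where $p_j=c_j^2/(2\gamma_j+n)$. Hence
$$
\sum_jp_j=1,\qquad\sum_jp_j\big(4^{\gamma_j-\delta}+4^{\delta-\gamma_j}\big)\le2 .
$$
This is impossible, because every bracket exceeds $2$.
\end{proof}

\begin{claim}\label{claim:upper}
If $0\le d<\delta$, then $\dim\cH_d(M)\le\cN(\delta)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:upper}]
Let $u\in\cH_d(M)$ and $r\ge r_\delta$. Since $d<\delta$, the inequality $I(u,2^{l+1}r)\le4^\delta I(u,2^lr)$ holds for infinitely many $l$. By Claim \ref{claim:three} it holds for all $l\ge0$.

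Let $r_i\to\infty$, choose bases of $\cH_d(M)$ that are orthonormal for $I(\cdot,r_i)$, and rescale them to $M_{r_i}$. Their members satisfy $I(\cdot,2^l)\le4^{l\delta}$, so by \eqref{MV} they are uniformly bounded on each ball. By Proposition \ref{prop:limit}, a diagonal argument and polarization, a subsequence converges to a system on $K$ that is orthonormal for $I(\cdot,1)$. Its members have the form $\sum c_j\rho^{\gamma_j}\varphi_j$ and satisfy the same growth bound. Hence $c_j=0$ whenever $\gamma_j>\delta$, and the system has at most $\cN(\delta)$ members.
\end{proof}

\begin{claim}\label{claim:lower}
$\dim\cH_\delta(M)\ge\cN(\delta)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:lower}]
For $j\le\cN(\delta)$, choose an elementary function $\psi_j$ with $\|\psi_j-\varphi_j\|_{L^2(L)}<\varepsilon$. Let $\chi(\rho)$ be a smooth cut-off equal to $0$ for $\rho\le1$ and to $1$ for $\rho\ge2$. Minimize the Dirichlet integral on $M_r\cap B_3$ among the functions that agree with $\chi\psi_j^{(r)}$ where $\rho\ge2$. Truncation at $\pm\sup|\chi\psi_j^{(r)}|$ does not increase the energy. So there is a minimizer $v_{j,r}$ whose values and energy are bounded uniformly in $r$. It is harmonic in $B_2$.

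Apply Proposition \ref{prop:limit} with $a=c=2$ and $b=3$. Any limit of the $v_{j,r}$ equals $\psi_j$ for $\rho>2$, and its coefficients in the basis $(\varphi_i)$ are continuous in $\rho$. On $K_2$ it therefore equals
$$
\sum_i\langle\psi_j,\varphi_i\rangle\,(\rho/2)^{\gamma_i}\varphi_i ,
$$
which lies within $C\varepsilon$ of $(\rho/2)^{\gamma_j}\varphi_j$ in $L^2(K_2)$.

The form $4^\delta I(\cdot,1)-I(\cdot,2)$ has a positive definite matrix on the functions $(\rho/2)^{\gamma_j}\varphi_j$, $j\le\cN(\delta)$. By Proposition \ref{prop:limit}(i) and polarization, the same holds for the functions $v_{j,r}$ if $\varepsilon$ is small and $r$ is large.

Take $r=2^ir_\delta$ and scale back. For large $i$ we obtain a space $E_i$ of dimension $\cN(\delta)$, consisting of harmonic functions on $M\cap B_{2r}$ with $I(u,2r)\le4^\delta I(u,r)$. Repeated use of Claim \ref{claim:three} gives
$$
I(u,2^lr_\delta)\le4^{l\delta}I(u,r_\delta)\qquad(u\in E_i,\ 0\le l\le i+1).
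$$
In particular, $I(\cdot,r_\delta)$ is positive definite on $E_i$. Choose orthonormal bases for it. By \eqref{cacc} and Corollary \ref{cor:cubes}, a subsequence converges on every ball, weakly in $W^{1,2}$ and strongly in $L^2$. The limits are $\cN(\delta)$ orthonormal harmonic functions that satisfy the displayed bound for all $l$. They belong to $\cH_\delta(M)$.
\end{proof}

Let $d\ge0$. If $\delta>d$ is close to $d$, then $\delta$ is not an exponent and $\cN(\delta)=\cN(d)$. Also $\cH_\delta(M)=\cH_d(M)$, because these spaces are finite dimensional and $\cH_d(M)=\bigcap_{\delta>d}\cH_\delta(M)$. Claims \ref{claim:upper} and \ref{claim:lower} now give $\dim\cH_d(M)=\cN(d)$.

By \eqref{MV}, $\cH_{d'}(M)\subset H^d(M)\subset\cH_d(M)$ for $d'<d$. The remaining assertions follow from these inclusions and Proposition \ref{prop:spectrum}.
\end{proof}

\begin{corollary}\label{cor:complex}
The conclusions of Theorem \ref{thm:weyl} hold in each of the following cases:
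\begin{itemize}
\item[(i)] $M$ is a smooth closed definable manifold of dimension $n\ge2$, without compact components, whose mean curvature vector satisfies $|\vec H|=O(1/|x|)$;
\item[(ii)] $M$ is the regular part of a complex algebraic variety $X\subset\C^N$ of pure dimension $m\ge1$.
\end{itemize}
In case (ii),
$$
\dim H^d(M)\sim\frac{2\deg X}{(2m-1)!}\,d^{2m-1}.
$$
\end{corollary}

\begin{proof}
We verify \eqref{MV}. The Michael--Simon inequality \cite{MS}, applied to $v^2$, gives
$$
\|v\|_{L^{2n/(n-1)}}^2\le C_n\int\big(|v||\nabla v|+|\vec H|v^2\big)\qquad(v\in C^1_c(M_r)).
$$
In case (i), the mean curvature of $M_r\cap A(1/2,2)$ is uniformly bounded. Moser iteration then bounds a harmonic function on $M_r\cap\partial B_1$ by its $L^2$ norm on $M_r\cap B_2$. The maximum principle gives \eqref{MV}.

In case (ii), $\vec H=0$. The singular set has real codimension at least two, so truncation and the logarithmic cut-offs of Lemma \ref{lem:dense} extend the inequality to all $v\in W^{1,2}(M_r)$ with bounded support. Moser iteration on concentric balls gives \eqref{MV}. Finally, $\Theta(M)=\deg X$; see \cite{Ch}.
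\end{proof}

We close with two examples that lie outside the reach of doubling and the Harnack inequality.

\begin{example}\label{ex:cusp}
Let $M=\{x\in\R^4:\ x_3(x_1^2+x_2^2)=1\}$, a smooth hypersurface with one end. At a point with $x_3=R$ large, the intrinsic ball of radius $R/2$ has volume $O(R^{3/2})$, while the ball of radius $4R$ has volume at least $cR^3$. So $M$ is not doubling. Theorem \ref{thm:finite} gives $\dim H^d(M)\le Cd^2$.
\end{example}

\begin{example}\label{ex:graph}
Let $M=\{z\in\C^3:\ z_3=z_1z_2\}$, which is diffeomorphic to $\R^4$. Here $\Sigma$ consists of two round $3$-spheres that meet in a circle, and we may put this circle into $Z'$. Away from it, $M$ is a single graph over each of the planes $z_1=0$ and $z_2=0$. Every wall chart therefore has two half-sheets, and they are related. Since $Z'$ has codimension at least two in $\Sigma$, we get $\cV=W^{1,2}(\Sph^3)\oplus W^{1,2}(\Sph^3)$. Hence
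$$
\dim\cH_d(M)=2\sum_{0\le j\le d}(j+1)^2=2\dim H^d(\R^4).
$$
Taking $d=0$, we find a nonconstant harmonic function that grows more slowly than every positive power of $|x|$. A scale-invariant Harnack inequality would exclude such a function.
\end{example}

\end{document}
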